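\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat S}
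\newcommand{\hW}{\widehat W}

\begin{document}

\title[Predictable representation beyond the density hypothesis]{The strong predictable representation property\\ in initially enlarged filtrations\\ beyond the density hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fontana proved that the strong predictable representation property passes to a filtration initially enlarged with a random variable $L$ under Jacod's density hypothesis. We prove it under a much weaker condition. It suffices that a total family of martingales of the enlarged filtration can be approximated, with errors $\eps_k$, from coarser signals carrying amounts of information $I_k$, where $\sum_k\eps_k\sqrt{1+I_{k+1}}<\infty$. The conditional laws of $L$ may be singular at every positive time, and the driving local martingale need not remain a semimartingale. The series condition is optimal, already in a Brownian filtration. When the driving local martingale does remain a semimartingale, we also give a necessary and sufficient condition.
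\end{abstract}

\maketitle

\section{Introduction}

When a filtration $\FF$ is replaced by a larger filtration $\GG$, one wants to know whether the $\FF$-martingales remain semimartingales, and whether they still generate all martingales. In an initial enlargement, $\GG$ is obtained by revealing a random variable $L$ at time zero. Both questions are then usually treated under the \emph{density hypothesis} of Jacod \cite{Jac85}, which requires the conditional laws of $L$ to be absolutely continuous with respect to its law.

This paper is about the second question. Let $S$ be a $d$-dimensional local martingale with the strong predictable representation property in $\FF$. For which $L$ does the martingale part of $S$ in $\GG$ have the same property?

The first answers assumed that the conditional laws of $L$ are equivalent to its law \cite{GP98,Ame00,ABS03,CJZ13}. Fontana \cite[Theorem 2.6]{Fon18} showed that absolute continuity is enough: if $L^1$ is separable, a $d$-dimensional $\GG$-local martingale built from $S$ and the densities has the representation property. A version for complete markets is given in \cite{CCF20}, and the underlying stability under absolutely continuous changes of probability is proved in \cite{AF19}. Without the density hypothesis, the results known to us rely on a special structure, such as a point process filtration \cite{DTJ21} or the Brownian bridge up to its terminal time \cite{OE26}. For progressive enlargements, \cite{JS15} uses changes of probability locally in time.

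We show that absolute continuity is not needed, even locally. What matters is a balance between accuracy and information. Suppose that a $\GG$-martingale can be computed within $\eps_k$ by an observer who knows $\FF$ and a coarser signal $L_k$, and let $I_k$ be the information that $L_k$ carries about $\FF$. Our results are the following.
\begin{enumerate}
\item If $\sum_k\eps_k\sqrt{1+I_{k+1}}<\infty$ for a total family of martingales, then $S$ has a martingale part in $\GG$, and this process has the representation property (Theorem \ref{thm:main}). The pathwise form of the condition contains Jacod's hypothesis. It can hold even when $S$ is not a $\GG$-semimartingale on any interval.
\item The condition is optimal. Normalize by $I_k\leq2^k$. For every nonincreasing sequence $(\eps_k)$ with $\sum_k2^{k/2}\eps_k=\infty$, some enlargement of a one-dimensional Brownian filtration achieves these errors and carries a two-dimensional Brownian motion (Theorem \ref{thm:sharp}).
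\item If $S$ is a $\GG$-semimartingale, the conclusion of Theorem \ref{thm:main} is equivalent to a Cauchy condition that involves only finite discretizations of $L$ (Theorem \ref{thm:iff}).
\end{enumerate}

The proof approximates $\GG$-martingales in quadratic variation, a notion of distance which does not depend on the filtration. Several ingredients come from elsewhere. The series is an analogue of Dudley's entropy integral \cite{Dud67}. Chaining was combined with mutual information in \cite{AAV18}, following \cite{RZ16}, to bound generalization errors. Our Lemma \ref{lem:info} is a martingale version of such bounds; it uses the exponential supermartingale of \cite{BT08} and the method of mixtures \cite{dKL04}. The notion of martingale part is that of weak Dirichlet processes \cite{CJMS06}. Approximating an enlargement by simpler ones has been used to study drifts and the semimartingale property, see \cite{ADI06,KP11}. Finally, Theorems \ref{thm:main} and \ref{thm:sharp} were suggested by two facts from operator theory: the triangular factorization of sufficiently compact perturbations of the identity \cite{GK70}, and Larson's theorem that a similarity can change the multiplicity of a nest \cite{Lar85}.

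Section \ref{sec:results} contains the setting, the statements and two examples. All proofs are in Section \ref{sec:proofs}.

\section{Setting and main results}\label{sec:results}

\subsection{Notation and preliminaries}

We use the notation of \cite{JS03}. Local martingales are c\`adl\`ag, $\varphi\cdot X$ is a stochastic integral, and $X^\tau$ is $X$ stopped at $\tau$. We write ucp for convergence in probability, uniformly on compact time intervals. A subset of a Banach space is \emph{total} if its linear span is dense. Throughout, $T$ is a positive integer, $\DD_T$ is the set of dyadic rationals in $[0,T]$, and $X^*_T:=\sup_{t\leq T}|X_t|$.

For $m\in\N$, put $t_i:=i2^{-m}$ and $\Delta_iX:=X_{t_{i+1}}-X_{t_i}$. For c\`adl\`ag processes $X$ and $Y$, let
\[
Q_m(X,Y)_t:=\sum_{i\geq0}(X_{t_{i+1}\wedge t}-X_{t_i\wedge t})(Y_{t_{i+1}\wedge t}-Y_{t_i\wedge t}),\qquad Q_m(X):=Q_m(X,X).
\]
We denote by $[X,Y]$ and $[X]$ the ucp limits of these processes, when they exist. For two semimartingales in a common filtration, these are the usual brackets.

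\begin{defn}
An $\R^d$-valued local martingale $X$ has the \emph{strong predictable representation property} in a filtration if every local martingale null at zero equals $\varphi\cdot X$ for some predictable $\varphi$, integrable in the sense of local martingales.
\end{defn}

We use two standard facts.
\begin{itemize}
\item[(R1)] $X$ has this property if and only if zero is the only bounded martingale $N$ with $N_0=0$ for which all $[N,X^i]$ are local martingales \cite[Corollary 4.12]{Jac79}.
\item[(R2)] If $X-X_0$ and $\varphi\cdot X$ belong to the martingale space $\cH^1$, then $\varphi\cdot X$ is an $\cH^1$-limit of integrals of bounded predictable step processes on dyadic grids. This follows by truncation and the monotone class theorem.
\end{itemize}

\subsection{Setting}

Let $(\Omega,\mathcal A,\PP)$ be a complete probability space with a filtration $\FF=(\F_t)_{t\geq0}$ satisfying the usual conditions, and let $S$ be an $\R^d$-valued $\FF$-local martingale. Let $L$ be a random variable with values in a Lusin space $(E,\cB_E)$. Define the filtrations $\GG^0$ and $\GG$ by
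\[
\G^0_t:=\F_t\vee\sigma(L),\qquad\G_t:=\bigcap_{s>t}\G^0_s,
\]
and put $\F_\infty:=\bigvee_t\F_t$ and $\G_\infty:=\bigvee_t\G_t$. We make no separability assumption.

\begin{defn}\label{def:part}
A $\GG$-local martingale $\hS$ with $\hS_0=0$ is the \emph{martingale part} of $S$ in $\GG$ if $S-\hS$ is $\GG$-predictable and $[N,S-\hS]=0$ for every continuous $\GG$-local martingale $N$.
\end{defn}

There is at most one martingale part: the difference of two is a predictable, hence continuous, local martingale with zero bracket. If $S$ is a $\GG$-semimartingale, then it is special, because $(S-S_0)^*$ is locally integrable. In that case $\hS$ is the local martingale in its canonical decomposition.

\begin{defn}\label{def:transfer}
The representation property \emph{is transferred to $\GG$} if:
\begin{itemize}
\item[(a)] $\GG=\GG^0$;
\item[(b)] $S$ has a martingale part $\hS$ in $\GG$, and $\hS$ jumps only when $S$ does;
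\item[(c)] $\hS$ has the strong predictable representation property in $\GG$.
\end{itemize}
\end{defn}

\subsection{The chained density hypothesis}

A \emph{signal} is a Borel function $L'$ of $L$ with values in a Lusin space $E'$. Let $\lambda'$ be its law. The signal is \emph{$T$-regular} if the law of $\omega\mapsto(L'(\omega),\omega)$ on $\cB_{E'}\otimes\F_T$ has a density $q$ with respect to $\lambda'\otimes\PP$. Thus Jacod's hypothesis says that $L$ itself is $T$-regular for all $T$. We omit $\omega$ from the notation and set
\[
i_T(L'):=\log^+q(L'),\qquad I_T(L'):=\EE[\log q(L')].
\]
The number $I_T(L')$ is the mutual information of $L'$ and $\F_T$. The random variable $i_T(L')$ is always finite, and $\EE[i_T(L')]\leq1+I_T(L')$. A signal with $n$ values is $T$-regular, with $I_T(L')\leq\log n$. Signals $(L_k)_{k\geq0}$ are \emph{nested} if $\sigma(L_k)\subseteq\sigma(L_{k+1})$ for all $k$.

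\begin{defn}\label{def:chained}
A bounded $\G^0_T$-measurable random variable $\xi$ is \emph{chained} if there are nested $T$-regular signals $(L_k)$, a nonincreasing sequence of positive numbers $(\eps_k)$, and $\F_t\vee\sigma(L_k)$-measurable random variables $Y^k_t$, $t\in\DD_T$, such that almost surely
\begin{equation}\label{eq:error}
\sup_{t\in\DD_T}\bigl|\EE[\xi|\G^0_t]-Y^k_t\bigr|=O(\eps_k)
\end{equation}
and
\begin{equation}\label{eq:series}
\sum_{k\geq0}\eps_k\sqrt{1+i_T(L_{k+1})}<\infty.
\end{equation}
\end{defn}

The constant in \eqref{eq:error} may be random, and $T$, $L_k$, $\eps_k$ may depend on $\xi$. By Jensen's inequality, \eqref{eq:series} follows from
\begin{equation}\label{eq:shannon}
\sum_{k\geq0}\eps_k\sqrt{1+I_T(L_{k+1})}<\infty.
\end{equation}

\begin{ass}\label{ass:chain}
The products $\ind_B(L)\,\xi$, with $B\in\cB_E$ and $\xi$ chained, form a total subset of $L^1(\G_\infty)$.
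\end{ass}

Jacod's hypothesis implies Assumption \ref{ass:chain}: take $L_k=L$, $Y^k_t=\EE[\xi|\G^0_t]$ and $\eps_k=2^{-k}$.

\subsection{The strong predictable representation property in $\GG$}\label{sec:main}

The following theorem is our main result.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass:chain} holds and that $S$ has the strong predictable representation property in $\FF$. Then the representation property is transferred to $\GG$. In particular, every $\GG$-local martingale has the form $M=M_0+\varphi\cdot\hS$.
\end{thm}

The generator in \cite[Theorem 2.6]{Fon18} is defined through the conditional densities $q^x$ of $L$, which need not exist here. When they do exist, \cite[Theorem 2.5]{Jac85} gives
\[
\hS=S-S_0-\frac1{q^L_-}\cdot\langle S,q^x\rangle\bigr|_{x=L}.
\]
In \cite[Corollary 2.10]{Fon18}, the representation property of this process is obtained for densities which do not jump to zero. Theorem \ref{thm:main} needs neither this restriction nor separability.

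The next corollary makes no reference to densities. It replaces absolute continuity by regularity in the value of $L$. We write $n(K,r)$ for the smallest cardinality of an $r$-net of a set $K$.

\begin{cor}\label{cor:regular}
Suppose that $S$ has the strong predictable representation property in $\FF$. Let $\varrho$ be a Borel metric on $E$ such that $E$ is a countable union of Borel sets $K$ with $\int_0^1\sqrt{\log n(K,r)}\ud r<\infty$. Suppose that each $\xi$ in a total subset of $L^1(\F_\infty)$ is bounded and $\F_T$-measurable for some $T$, and that $\EE[\xi|\G^0_t]=f_t(L)$ for $\cB_E\otimes\F_t$-measurable functions $f_t$ satisfying, almost surely,
\[
\sup_{t\in\DD_T}|f_t(x)-f_t(L)|=O\bigl(\varrho(x,L)\bigr)\qquad\text{as }\varrho(x,L)\to0.
\]
Then the representation property is transferred to $\GG$. For $E=\R^p$, it is enough that the left-hand side be $O\bigl((\log\frac1{|x-L|})^{-\theta}\bigr)$ for some $\theta>1/2$. In particular, H\"older continuity of any order suffices.
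\end{cor}

If $I_1(L_k)\leq2^k$, then \eqref{eq:shannon} holds for $T=1$ as soon as $\sum_k2^{k/2}\eps_k<\infty$. No weaker condition on the errors is sufficient, even if $S$ remains a semimartingale.

\begin{thm}\label{thm:sharp}
Let $(\eps_k)$ be positive and nonincreasing, with $\sum_k2^{k/2}\eps_k=\infty$. There are a real Brownian motion $W$ on $[0,1]$, with completed natural filtration $\FF$, a random variable $L$, and nested $1$-regular signals $L_k$ with $I_1(L_k)\leq2^k$, such that:
\begin{itemize}
\item[(i)] the products $\ind_B(L)\xi$, where $\xi$ is bounded and satisfies \eqref{eq:error} for these $L_k$ and $\eps_k$, are total in $L^1(\G_1)$;
\item[(ii)] $W$ is a $\GG$-semimartingale, with an absolutely continuous drift of integrable variation;
\item[(iii)] there is a two-dimensional $\GG$-Brownian motion, so no real-valued local martingale has the strong predictable representation property in $\GG$.
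\end{itemize}
\end{thm}

Our last result is an exact criterion. Let $(L_n)$ be any nested sequence of signals, each with finitely many values, which generates $\sigma(L)$. For bounded $\F_T$-measurable $\xi$, put
\begin{equation}\label{eq:discrete}
M^n_t:=\EE[\xi|\F_t\vee\sigma(L_n)]=\sum_x\ind_{\{L_n=x\}}\frac{\EE[\xi\ind_{\{L_n=x\}}|\F_t]}{\PP(L_n=x|\F_t)}.
\end{equation}

\begin{thm}\label{thm:iff}
Suppose that $S$ has the strong predictable representation property in $\FF$ and is a $\GG$-semimartingale. The following are equivalent:
\begin{itemize}
\item[(i)] the representation property is transferred to $\GG$;
\item[(ii)] for every $T$ and every bounded $\F_T$-measurable $\xi$,
\[
(M^n-M^l)^*_T+[M^n-M^l]_T\longrightarrow0\quad\text{in probability as }n,l\to\infty.
\]
\end{itemize}
\end{thm}

\begin{rem}
Assumption \ref{ass:chain} is not necessary, see Section \ref{sec:copy}. We do not have an exact criterion when $S$ fails to be a $\GG$-semimartingale. Theorem \ref{thm:sharp} concerns condition \eqref{eq:shannon}; we do not claim that the moduli in Corollary \ref{cor:regular} are optimal.
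\end{rem}

\subsection{Two examples}

In both examples, $S=W$ is a Brownian motion on $[0,1]$ and $\FF$ is its completed natural filtration.

\subsubsection{Gaussian signals}\label{sec:gauss}

Gaussian enlargements can also be studied by triangular factorization \cite{GK70}. We use them here to measure the distance between Assumption \ref{ass:chain} and Jacod's hypothesis.

Let $L=(Z_j)_{j\geq1}$ be centered and jointly Gaussian with $W$, and let $H_L$ and $H_W$ be the corresponding Gaussian spaces. Let $\rho_1\geq\rho_2\geq\cdots$ be the canonical correlations, that is, the singular values of the orthogonal projection from $H_L$ to $H_W$. Suppose that $\rho_1<1$. By the Feldman--H\'ajek theorem, $L$ is $1$-regular if and only if $\sum_n\rho_n^2<\infty$. We claim that Assumption \ref{ass:chain} holds as soon as $\rho_n=O(n^{-\delta})$ for some $\delta>0$, however small.

We may suppose that $\delta<1/2$. For $\zeta\in H_W$,
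\[
\EE[e^{i\zeta}|\G^0_t]=\exp\bigl(i(w_t+l_t)-v_t/2\bigr),
\]
where $w_t\in H_W$ is $\F_t$-measurable, $l_t\in H_L$, and $v$ is deterministic and nonincreasing. Since $\|w+l\|_2^2\geq(1-\rho_1^2)\|l\|_2^2$ for $w\in H_W$ and $l\in H_L$, we have $(1-\rho_1^2)\|l_t-l_s\|_2^2\leq|v_t-v_s|$. Kolmogorov's criterion in the variable $v$ gives $|l_t-l_s|=O(|v_t-v_s|^{(1-\delta)/2})$ a.s., uniformly in $s,t\in\DD_1$.

Choose increasing sets $D_k\subset\DD_1$, with at most $2^{k+1}$ points, such that for each $t\in\DD_1$ some $s\in D_k$ has $|v_t-v_s|\leq2^{-k}v_0$. Put $L_k:=(l_s)_{s\in D_k}$. Replacing $l_t$ by $l_s$ gives \eqref{eq:error} for $\cos\zeta$ and $\sin\zeta$, with $\eps_k=2^{-(1-\delta)k/2}$. Moreover,
\[
I_1(L_k)\leq-\frac12\sum_{n\leq2^{k+1}}\log(1-\rho_n^2)=O\bigl(2^{(1-2\delta)k}\bigr).
\]
Hence \eqref{eq:shannon} holds, and the claim follows.

For a concrete case, let $h_j(s):=\sqrt2\sin(\pi js)$ and
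\begin{equation}\label{eq:noisy}
Z_j:=\int_0^1h_j\ud W+j^\delta\eta_j,\qquad0<\delta<1/2,
\end{equation}
where the $\eta_j$ are independent standard normal variables, independent of $W$. The insider sees the whole path of $W$ through a noise rougher than $W$. Here $\rho_j=(1+j^{2\delta})^{-1/2}$, so Theorem \ref{thm:main} applies.

However, $W$ is not a $\GG$-semimartingale on any interval $[s,t]$ with $s<t$. Indeed, the $\G_0$-measurable integrands $\psi_n:=n^{-1}\sum_{j\leq n}Z_jh_j$ have supremum $O(n^{\delta-1/2}\sqrt{\log n})$ in probability, by the Salem--Zygmund inequality. On the other hand, $\int_s^t\psi_n\ud W$ has mean tending to $t-s$ and variance $O(n^{2\delta-1})$. In particular, Jacod's hypothesis fails at every positive time.

\subsubsection{A noisy copy of the path}\label{sec:copy}

For $\delta=0$, the signal \eqref{eq:noisy} is equivalent to the path $L=W+W'$, where $W'$ is an independent Brownian motion. The process $\hW:=(W-W')/2$ is independent of $L$, and together they generate $\GG$. Since $W-\hW=L/2$ is continuous and $\G_0$-measurable, $\hW$ is the martingale part of $W$. So the representation property is transferred. Assumption \ref{ass:chain} fails, as shown in Remark \ref{rem:copy}.

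\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{An outline of the proof of Theorem \ref{thm:main}}

We consider the class $\cC$ of processes which can be approximated, uniformly and in quadratic variation, by finite combinations of $\FF$-semimartingales with coefficients depending on $L$. The martingales associated with a regular signal belong to $\cC$ (Lemma \ref{lem:regular}).

Let $M$ be the $\GG$-martingale of a chained variable and $M^n$ its counterpart for the signal $L_n$. Integration by parts reduces the quadratic variation of $M-M^n$ to the integral of $M-M^n$ against $M^n$. The integrand anticipates, since $M^n$ is not a $\GG$-martingale. We split it along the chain and bound the $k$-th piece by its size times the square root of the information it uses. This gives $M\in\cC$ (Proposition \ref{prop:chain}).

Once all $\GG$-martingales are in $\cC$, their brackets with $S$ exist. This defines $\hS$, and a martingale orthogonal to $\hS$ turns out to be orthogonal to itself (Proposition \ref{prop:transfer}).

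\subsection{Approximation in quadratic variation}

For a c\`adl\`ag process $X$, put
\[
d_T(X):=\limsup_{m\to\infty}\EE\Bigl[1\wedge\bigl(X^*_T+Q_m(X)_T^{1/2}\bigr)\Bigr].
\]
This quantity is subadditive in $X$, nondecreasing in $T$, and at most $\PP(X^*_T>0)$. If $X$ is a martingale in some filtration, then $a\PP(X^*_T>a)\leq\EE|X_T|$ and $a\PP(Q_m(X)_T^{1/2}>a)\leq3\EE|X_T|$ for $a>0$, by the inequalities of Doob and Burkholder \cite{Bur73}. Taking $a^2=\EE|X_T|$ gives
\begin{equation}\label{eq:weak}
d_T(X)\leq6\,(\EE|X_T|)^{1/2}.
\end{equation}

A process is \emph{elementary} if it equals $\sum_j\ind_{B_j}(L)X^j$, where $(B_j)$ is a finite Borel partition of $E$ and each $X^j$ is a $C^2$ function of finitely many $\FF$-local martingales. Let $\cC$ be the set of c\`adl\`ag processes $X$ for which there are elementary $X^n$ with $d_T(X-X^n)\to0$ for every $T$. It is a vector space, closed under this convergence and under multiplication by $\ind_B(L)$. Its elements are $\GG^0$-adapted.

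\begin{lem}\label{lem:C}
Let $X,Y\in\cC$, with elementary approximations $X^n,Y^n$.
\begin{itemize}
\item[(i)] The bracket $[X,Y]$ exists and is the ucp limit of $[X^n,Y]$. It satisfies $\Delta[X,Y]=\Delta X\Delta Y$, and $[X^\tau,Y]=[X,Y]^\tau$ for every random time $\tau$.
\item[(ii)] If $[X]=\sum(\Delta X)^2$, then $[X,Y]=\sum\Delta X\Delta Y$.
\item[(iii)] If $f\in C^2(\R^2)$ has bounded first and second derivatives, then $f(X,Y)\in\cC$, with approximations $f(X^n,Y^n)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bracket $[X^n]$ exists, because $X^n$ coincides with an $\FF$-semimartingale on each event of a finite partition. For $t\leq T$,
\[
\bigl|Q_m(X)_t^{1/2}-Q_m(X^n)_t^{1/2}\bigr|\leq Q_m(X-X^n)_T^{1/2}+2(X-X^n)^*_T.
\]
Hence $(Q_m(X))_m$ is ucp Cauchy, and its limit $[X]$ is the ucp limit of $[X^n]$. So $[X]$ is c\`adl\`ag and nondecreasing, with jumps $(\Delta X)^2$. The same inequality applies to $X+Y$ and $X^n+Y$, and polarization gives the first three claims. If $t_i\leq\tau<t_{i+1}$ and $t>\tau$, then
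\[
Q_m(X^\tau,Y)_t-Q_m(X,Y)_\tau=(X_\tau-X_{t_i})(Y_{t_{i+1}\wedge t}-Y_\tau).
\]
This tends to zero uniformly in $t$, by right-continuity of $Y$.

(ii) By (i), the bilinear form $[X,Y]_t-\sum_{s\leq t}\Delta X_s\Delta Y_s$ is positive semidefinite on $\cC$. Apply the Cauchy--Schwarz inequality.

(iii) Write $U=(X,Y)$ and $U^n=(X^n,Y^n)$. On $[0,T]$, the mean value formula gives
\[
\bigl|\Delta_i\bigl(f(U)-f(U^n)\bigr)\bigr|\leq C|\Delta_i(U-U^n)|+C(U-U^n)^*_T|\Delta_iU|.
\]
The claim follows, since $Q_m(X)_T$ and $Q_m(Y)_T$ are bounded in probability.
\end{proof}

The next lemma uses the product space and Bayes' formula, as in \cite{Jac85,Fon18}.

\begin{lem}\label{lem:regular}
If $L'$ is a $T$-regular signal and $\xi$ is bounded, then $\EE[\xi|\F_{t\wedge T}\vee\sigma(L')]$, $t\geq0$, has a c\`adl\`ag version, which belongs to $\cC$.
\end{lem}

\begin{proof}
Write $\EE[\xi|\F_T\vee\sigma(L')]=g(L')$ with $g$ bounded and $\cB_{E'}\otimes\F_T$-measurable. Let $q$ be the density of $L'$, and put $r:=gq$ and $\widehat\PP:=\lambda'\otimes\PP$.

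Approximate $q$ in $L^1(\widehat\PP)$ by functions $\sum_j\ind_{B_j}(x)\zeta_j(\omega)$, where $(B_j)$ is a finite partition and $\zeta_j\in L^1(\F_T)$. The processes $\sum_j\ind_{B_j}(x)\EE[\zeta_j|\F_t]$ are c\`adl\`ag $\widehat\PP$-martingales in the filtration $(\cB_{E'}\otimes\F_{t\wedge T})$. By Doob's inequality and \eqref{eq:weak}, they converge for $d_T$ under $\widehat\PP$ to a c\`adl\`ag martingale $(q_t)$ with terminal value $q$. By absolute continuity, they also converge under $q\widehat\PP$. Substituting $x=L'$ shows that $(q_t(L'))\in\cC$. In the same way $(r_t(L'))\in\cC$.

By Bayes' formula, $r_t(L')/q_t(L')$ is a version of the required process. Optional stopping gives $\PP(\inf_tq_t(L')<a)\leq a$ for $a>0$. Hence, outside an event of arbitrarily small probability, the ratio coincides with a compactly supported $C^2$ function of $(r_t(L'),q_t(L'))$. Lemma \ref{lem:C}(iii) completes the proof.
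\end{proof}

\subsection{The chaining estimate}

Given a bounded $\G^0_T$-measurable $\xi$ and $T$-regular signals $L_n$, we denote by
\[
M_t:=\EE[\xi|\G_t],\qquad M^n_t:=\EE[\xi|\F_{t\wedge T}\vee\sigma(L_n)],\qquad R^n:=M-M^n
\]
the c\`adl\`ag versions. They are constant after $T$. Sums over $i$ run over $t_i<T$.

\begin{lem}\label{lem:ucp}
Let $|\xi|\leq1$. Let $Y^n_t$, $t\in\DD_T$, be $\F_t\vee\sigma(L_n)$-measurable and bounded by $1$. Suppose that $e_n:=\sup_{t\in\DD_T}|\EE[\xi|\G^0_t]-Y^n_t|\to0$ in probability. Then $M_t=\EE[\xi|\G^0_t]$ for $t\in\DD_T$, and $(R^n)^*_T\to0$ in $L^2$.
\end{lem}

\begin{proof}
We have $|M^n_t-Y^n_t|\leq\EE[e_n|\F_t\vee\sigma(L_n)]$. By Doob's inequality, $\sup_{t\in\DD_T}|M^n_t-\EE[\xi|\G^0_t]|$ has $L^2$ norm at most $3\|e_n\|_2$, which tends to zero. So $M^n$ converges uniformly, in $L^2$, to a c\`adl\`ag process equal to $\EE[\xi|\G^0_t]$ on $\DD_T$. By backward martingale convergence, this process is $M$.
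\end{proof}

The following lemma bounds an anticipating sum by the information used in the integrand. The constants do not depend on the grid.

\begin{lem}\label{lem:info}
Let $L'$ and $L''$ be $T$-regular signals with $L'=h(L'')$ for a Borel function $h$. Let $X$ be a square-integrable martingale in $(\F_t\vee\sigma(L'))$. Let $H_{t_i}$ be $\F_{t_i}\vee\sigma(L'')$-measurable, with $|H_{t_i}|\leq1$. Put
\[
U:=\sum_iH_{t_i}\Delta_iX,\qquad V:=\sum_i\Bigl((\Delta_iX)^2+\EE\bigl[(\Delta_iX)^2\big|\F_{t_i}\vee\sigma(L')\bigr]\Bigr).
\]
For every $K>0$ there is a random variable $\Theta\geq0$ with $\EE[\Theta]\leq3$ such that
\[
|U|\leq2K\bigl(\sqrt{i_T(L'')}+\Theta\bigr)\qquad\text{on }\{V\leq K^2\}.
\]
\end{lem}

\begin{proof}
Let $q'$ and $q''$ be the two densities, and let $\lambda''$ be the law of $L''$ on $E''$. Regard $H$ as a function of $(x,\omega)\in E''\times\Omega$, and regard $X$ and $V$ as functions of $(h(x),\omega)$. Consider the probability
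\[
\overline\PP(\mathrm dx,\mathrm d\omega):=q'(h(x),\omega)\,\lambda''(\mathrm dx)\,\PP(\mathrm d\omega)\qquad\text{on }\cB_{E''}\otimes\F_T.
\]
Under $\overline\PP$, the pair $(h(x),\omega)$ has the law of $(L',\omega)$, and $x$ is conditionally independent of $\F_T$ given $h(x)$. Thus $X$ is a $\overline\PP$-martingale in $(\cB_{E''}\otimes\F_{t_i})$, with unchanged conditional variances.

The inequality $e^{y-y^2/2}\leq1+y+y^2/2$ holds for all real $y$. Apply it successively to $y=aH_{t_i}\Delta_iX$, where $a\in\R$. This gives $\overline\EE[\exp(aU-a^2V/2)]\leq1$. Since $(L'',\omega)$ has density $q''$ with respect to $\lambda''\otimes\PP$, it follows that
\[
\EE\Bigl[\ind_{\{V\leq K^2\}}\,e^{aU-a^2K^2/2}\,\frac{q'(L')}{q''(L'')}\Bigr]\leq1.
\]
Integrating in $a$ against the centered normal law of variance $K^{-2}$, we get $\EE[\Gamma]\leq\sqrt2$ for
\[
\Gamma:=\ind_{\{V\leq K^2\}}\,e^{U^2/(4K^2)}\,\frac{q'(L')}{q''(L'')}.
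\]
On $\{V\leq K^2\}$ we have $U^2/(4K^2)=\log q''(L'')+\log\Gamma+\log(1/q'(L'))$. Moreover, $\EE[1/q'(L')]\leq1$ and $\sqrt{\log^+y}\leq y$ for $y\geq0$. So we can take $\Theta:=\Gamma+1/q'(L')$.
\end{proof}

\begin{prop}\label{prop:chain}
If $\xi$ is chained, then $M\in\cC$.
\end{prop}

\begin{proof}
We may suppose that $|\xi|\leq1$ and, by truncation, that $|Y^k_t|\leq1$. Lemma \ref{lem:ucp} applies, and we keep its notation $e_n$. By Lemma \ref{lem:regular}, it suffices to prove that $Q_m(R^n)_T\to0$ in probability as $n\to\infty$, uniformly in $m$.

On $\DD_T$ we have $R^n=Y^n-M^n+\sum_{k\geq n}(Y^{k+1}-Y^k)$. Summation by parts gives
\begin{align*}
Q_m(R^n)_T={}&(R^n_T)^2-(R^n_0)^2-2\sum_iR^n_{t_i}\Delta_iM+2\sum_i(Y^n_{t_i}-M^n_{t_i})\Delta_iM^n\\
&+2\sum_{k\geq n}\sum_i(Y^{k+1}_{t_i}-Y^k_{t_i})\Delta_iM^n.
\end{align*}
The two sums in the first line are martingale transforms, in $(\G_{t_i})$ and $(\F_{t_i}\vee\sigma(L_n))$ respectively. By the Davis and Cauchy--Schwarz inequalities, their $L^1$ norms are at most $C\|e_n\|_2$. So the first line tends to zero in $L^1$, uniformly in $m$.

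For the second line, fix $K>0$ and let $\Omega_K:=\{e_k\leq K\eps_k\text{ for all }k\}$. Let $H^k$ be the process $(Y^{k+1}-Y^k)/(2K\eps_k)$, truncated to $[-1,1]$. The truncation has no effect on $\Omega_K$. Apply Lemma \ref{lem:info} with $L'=L_n$, $L''=L_{k+1}$, $X=M^n$ and $H=H^k$. The variable $V$ does not depend on $k$, and $\EE[V]\leq2$. On $\Omega_K\cap\{V\leq K^2\}$, the double sum is bounded in absolute value by
\[
4K^2\sum_{k\geq n}\eps_k\sqrt{i_T(L_{k+1})}+4K^2\sum_{k\geq n}\eps_k\Theta_k,\qquad\EE[\Theta_k]\leq3.
\]
By \eqref{eq:series}, both terms tend to zero in probability, uniformly in $m$. The excluded event has probability at most $\PP(\Omega_K^c)+2K^{-2}$. By \eqref{eq:error}, this tends to zero as $K\to\infty$.
\end{proof}

\subsection{An auxiliary representation result}

\begin{prop}\label{prop:transfer}
Suppose that $S$ has the strong predictable representation property in $\FF$, and that $(\EE[\xi|\G_t])_{t\geq0}\in\cC$ for all $\xi$ in a total subset of $L^1(\G_\infty)$. Then every $\GG$-local martingale belongs to $\cC$, and the representation property is transferred to $\GG$.
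\end{prop}

\begin{proof}
\emph{Step 1: adaptedness and jumps.}
By \eqref{eq:weak}, $\cC$ contains all uniformly integrable $\GG$-martingales. A local martingale agrees on $[0,T]$ with such a martingale outside an event of arbitrarily small probability. So it also belongs to $\cC$. In particular, all $\GG$-martingales are $\GG^0$-adapted, and therefore $\GG=\GG^0$.

By the representation property in $\FF$, elementary processes jump only when $S$ does. The same holds for their ucp limits, and hence for all $\GG$-local martingales.

\emph{Step 2: construction of $\hS$.}
We work componentwise, with $S=S_0+S^c+S^d$ in $\FF$. Let $\tau$ be a bounded $\FF$-stopping time such that $[S^c]_\tau$ is bounded. By Lemma \ref{lem:C}(i) and the Cauchy--Schwarz inequality, $N\mapsto\EE[N,S^c]_\tau$ is a bounded linear functional on the Hilbert space of continuous $L^2$-bounded $\GG$-martingales null at zero. So it equals $\EE[N,J]_\infty$ for a unique element $J$ of this space.

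Replace $N$ by $N^\sigma$ for an arbitrary $\GG$-stopping time $\sigma$. This shows that $[N,S^c]^\tau-[N,J]$ is a martingale. It is continuous and of finite variation, so it vanishes. By uniqueness, the processes $J$ are consistent as $\tau$ increases to infinity. We obtain a continuous $\GG$-local martingale $\hS^c$ such that $[N,\hS^c]=[N,S^c]$ for every continuous $\GG$-local martingale $N$.

Next, let ${}^p(\Delta S)$ be the $\GG$-predictable projection of $\Delta S$. After stopping, $\Delta S$ is the sum of two thin processes $\Delta'$ and $\Delta''$ with $\EE\sum(\Delta')^2<\infty$ and $\EE\sum|\Delta''|<\infty$. Their predictable projections satisfy the same bounds, by Jensen's inequality at predictable times. Hence $H:=\Delta S-{}^p(\Delta S)$ has zero predictable projection, and $(\sum H^2)^{1/2}$ is locally integrable. By \cite[Theorem I.4.56]{JS03}, these two conditions give a purely discontinuous $\GG$-local martingale $\hS^d$ with $\Delta\hS^d=H$.

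Put $\hS:=\hS^c+\hS^d$ and $A:=S-\hS$. The process $A=A_-+{}^p(\Delta S)$ is $\GG$-predictable. Decomposing $N$ into its continuous and purely discontinuous parts and using Lemma \ref{lem:C}(ii), we get
\begin{equation}\label{eq:NA}
[N,A]=\sum\Delta N\Delta A\qquad\text{for every $\GG$-local martingale }N.
\end{equation}
Thus $\hS$ is the martingale part of $S$. The right-hand side of \eqref{eq:NA} is the integral of the thin, locally bounded, predictable process $\Delta A$ with respect to $N$. It is therefore a local martingale.

\emph{Step 3: the representation property.}
We check (R1). Let $N$ be a bounded $\GG$-martingale with $N_0=0$ such that all $[N,\hS^i]$ are local martingales. By stopping, we may suppose that $[N]$ is bounded. By \eqref{eq:NA}, all $[N,S^i]$ are $\GG$-local martingales.

For $Y\in\cH^1(\FF)$, the Cauchy--Schwarz inequality gives $\EE\sup_t|[N,Y]_t|\leq C\,\EE[Y]_\infty^{1/2}$. So the set of $Y\in\cH^1(\FF)$ for which $[N,Y]$ is a $\GG$-martingale is closed. It contains $\varphi\cdot S^\tau$ whenever $S^\tau-S_0\in\cH^1(\FF)$ and $\varphi$ is a bounded $\FF$-predictable dyadic step process, since then $[N,\varphi\cdot S^\tau]=\varphi\cdot[N,S]^\tau$. By (R2) and the representation property in $\FF$, the process $[N,Y]$ is a $\GG$-local martingale for every $\FF$-local martingale $Y$.

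The same holds when $Y$ is predictable and of finite variation, by Yoeurp's lemma. It therefore holds for every bounded $\FF$-semimartingale $Y$.

By Lemma \ref{lem:C}(iii), applied to a smooth truncation, $N$ has elementary approximations $X^n$ built from uniformly bounded $\FF$-semimartingales. Since $L$ is $\G_0$-measurable, the processes $[N,X^n]$ are $\GG$-local martingales. They have uniformly bounded jumps and converge ucp to $[N]$. Let
\[
\sigma_n:=T\wedge\inf\{t:|[N,X^n]_t-[N]_t|>1\}.
\]
The processes $[N,X^n]^{\sigma_n}$ are uniformly bounded martingales, and $\PP(\sigma_n<T)\to0$. Hence $\EE[N]_T=\lim_n\EE[N,X^n]_{\sigma_n}=0$ for every $T$, and $N=0$.
\end{proof}

\subsection{Proofs of the representation results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class $\cC$ is stable under multiplication by $\ind_B(L)$. By Assumption \ref{ass:chain} and Proposition \ref{prop:chain}, Proposition \ref{prop:transfer} applies.
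\end{proof}

\begin{rem}\label{rem:copy}
In Section \ref{sec:copy}, $[X,W']=0$ for every elementary $X$, and hence for every $X\in\cC$. Since $[\hW,W']_t=-t/2$, the $\GG$-martingale $\hW$ is not in $\cC$. So Assumption \ref{ass:chain} fails there.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Fix $\xi$ and $K$. Let $\pi_l$ be a Borel map sending each point of $K$ to a nearest point of a minimal $2^{-l}$-net of $K$, and sending $E\setminus K$ to an extra point. Put
\[
L_k:=(\pi_0(L),\dots,\pi_k(L)),\qquad Y^k_t:=\ind_K(L)f_t(\pi_k(L)),\qquad\eps_k:=2^{-k}.
\]
Then \eqref{eq:error} holds for $\ind_K(L)\xi$. Also $I_T(L_k)\leq\sum_{l\leq k}\log(1+n(K,2^{-l}))$. So the series \eqref{eq:shannon} is at most a constant times $1+\sum_l2^{-l}\sqrt{\log(1+n(K,2^{-l}))}$, which is finite. Thus $\ind_K(L)\xi$ is chained, and Assumption \ref{ass:chain} holds.

For $E=\R^p$, take $\varrho(x,y)=w(|x-y|)$, with $w$ concave, increasing and equal to $(\log(1/r))^{-\theta}$ near zero. A cube $K$ then has $\log n(K,r)=O(r^{-1/\theta})$, and the integral converges for $\theta>1/2$.
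\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Fix $T$ and an $\F_T$-measurable $\xi$ with $|\xi|\leq1$. We show that each of (i) and (ii) implies $d_T(R^n)\to0$. This suffices. Under (i), the triangle inequality then gives (ii). Under (ii), we get $M\in\cC$ from Lemma \ref{lem:regular}, and Proposition \ref{prop:transfer}, applied to the variables $\ind_B(L)\xi$, gives (i).

\emph{Step 1: $(R^n)^*_T\to0$ in probability.}
Under (ii), this follows from martingale convergence and Lemma \ref{lem:ucp} with $Y^n=M^n$.

Assume (i). Since $\GG=\GG^0$, a monotone class argument shows that $H_\tau$ is $\F_\tau\vee\sigma(L)$-measurable for every $\GG$-predictable $H$ and every $\FF$-stopping time $\tau\leq T$. Writing $M=M_0+\varphi\cdot\hS$ and $A=S-\hS$, we have $M_\tau=M_{\tau-}+\varphi_\tau^\top(\Delta S_\tau-\Delta A_\tau)$. So $M_\tau$ is $\F_\tau\vee\sigma(L)$-measurable, and $\EE[M_\tau|\F_\tau\vee\sigma(L_n)]\to M_\tau$ a.s.

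Choose $\FF$-stopping times $\tau_1=0,\tau_2,\dots$ with values in $[0,T]$, which include all constants in $\DD_T$ and whose graphs cover the jumps of $S$ on $[0,T]$. Given $J$ and $t$, let $\tau_j$ be the largest of $\tau_1,\dots,\tau_J$ not exceeding $t$, with ties resolved by the smallest index. On the event that the index is $j$, put $Y^{n,J}_t:=\EE[M_{\tau_j}|\F_{\tau_j}\vee\sigma(L_n)]$. This defines an $\F_t\vee\sigma(L_n)$-measurable variable.

The times $\tau_j$ are dense and contain all jump times of the c\`adl\`ag process $M$. Hence $\lim_J\lim_n(M-Y^{n,J})^*_T=0$ a.s. Lemma \ref{lem:ucp} applies if $J$ tends to infinity slowly enough with $n$.

\emph{Step 2: covariations with $R^n$.}
Let $\cN$ be the set of c\`adl\`ag processes $X$ such that
\[
\lim_n\limsup_m\EE\bigl[1\wedge|Q_m(X,R^n)_t|\bigr]=0\qquad\text{for all }t\in\DD_T.
\]
It is a vector space, stable under integration of dyadic step processes. It is closed for $d_T$, because $\EE[Q_m(R^n)_T]\leq4$. By Step 1, it contains all processes of finite variation.

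We show that the components of $S$ belong to $\cN$. Given $\eta>0$, subtract from a component an $\FF$-adapted step process, so that the remainder $X$ satisfies $|X|\leq\eta$. With sums over $t_i<t$,
\[
Q_m(X,R^n)_t=X_tR^n_t-X_0R^n_0-\sum_iR^n_{t_i}\Delta_iX-\sum_iX_{t_i}\Delta_iM+\sum_iX_{t_i}\Delta_iM^n.
\]
Each of the last two sums has $L^2$ norm at most $\eta$. Since $X$ is a $\GG$-semimartingale, the first sum converges to $(R^n_-\cdot X)_t$ as $m\to\infty$. This tends to zero in probability as $n\to\infty$, by Step 1. As $\eta$ is arbitrary, the components of $S$, and hence those of $\hS$, belong to $\cN$.

By (R2), \eqref{eq:weak} and localization, $\cN$ contains all $\FF$-local martingales and all local martingales $\varphi\cdot\hS$. It therefore contains all $\FF$-semimartingales, and all of $\cC$.

\emph{Step 3: conclusion.}
At time $T$ we have
\begin{align}
Q_m(R^n)&=Q_m(M^n)-Q_m(M)+2Q_m(M,R^n)\label{eq:first}\\
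&=Q_m(M)-Q_m(M^n)-2Q_m(M^n,R^n).\label{eq:second}
\end{align}
All terms are bounded in $L^2$, by Burkholder's inequality. By Step 1,
\[
\EE[Q_m(M^n)_T-Q_m(M)_T]=\EE[(M^n_T-M^n_0)^2-(M_T-M_0)^2]\longrightarrow0.
\]
Under (i), Step 2 gives $M\in\cN$, and we conclude from \eqref{eq:first}. Under (ii), use
\[
|Q_m(M^n,R^n)|\leq|Q_m(M^l,R^n)|+Q_m(M^n-M^l)^{1/2}Q_m(R^n)^{1/2},
\]
where $M^l\in\cC\subseteq\cN$. Let $m$, $n$ and $l$ tend to infinity in this order, and conclude from \eqref{eq:second}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We reveal one real number at a time. Each number reflects the driving Brownian motion in a chosen direction, up to a bounded error. Such a reflection turns the integrand of a given martingale by a small angle, and hardly changes its path. Because the series diverges, we can make infinitely many quarter turns. They move the integrand onto smaller and smaller sets of times, so that the limiting martingale is orthogonal to $W$.

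The reflection is given by the following lemma. Its proof is the classical time reversal argument used in \cite{LZ88,OY01}. For $\delta>0$, put $b(x):=\delta^{-1}\tan(x/\delta)$ on $(-\pi\delta/2,\pi\delta/2)$. The diffusion $\mathrm dD=-b(D)\ud t-\mathrm d\beta$, where $\beta$ is a Brownian motion independent of $D_0$, does not reach the endpoints. It is reversible with respect to the density proportional to $\cos^2(x/\delta)$. We always take its stationary version on $[0,1]$, for which $\EE[b(D_t)^2]=\delta^{-2}$.

\begin{lem}\label{lem:reflect}
The process $\beta'_t:=\beta_t+2\int_0^tb(D_s)\ud s$ is a Brownian motion on $[0,1]$ in its own filtration.
\end{lem}

\begin{proof}
We have $\beta_t=D_0-D_t-\int_0^tb(D_s)\ud s$. The same functional of the reversed path $(D_{1-t})$ equals $\beta'_{1-t}-\beta'_1$. By reversibility this process is a Brownian motion, and hence so is $\beta'$.
\end{proof}

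\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the parameters.}
Replacing $\eps_k$ by $\min(\eps_k,2^{-k/2})$ keeps the series divergent, so we may suppose that $\eps_k\to0$. Put $\gamma_k:=\eps_k-\eps_{k+1}$. Since $\eps_k=\sum_{l\geq k}\gamma_l$, exchanging sums gives $\sum_k2^{k/2}\gamma_k=\infty$. Let $b_k$ and $D^k$ be the drift and the diffusion above for $\delta_k:=4\cdot2^{-k/2}$. In this step, only the law of $D^k$ is used.

We choose integers $0=p_1<\bar p_1\leq p_2<\bar p_2\leq\cdots$ inductively, and call $\{p_j,\dots,\bar p_j-1\}$ the $j$-th block. Given $p_j$, choose $\bar p_j$ so that the sum of $2^{k/2}\gamma_k$ over the block is at least $\pi/2$. Then choose functions $b_{k,j}$ on $\R$, for $k<\bar p_j$, with a common Lipschitz constant $\ell_j$, such that
\begin{equation}\label{eq:lip}
\sum_{k<\bar p_j}\PP\bigl(b_{k,j}(D^k_t)\neq b_k(D^k_t)\text{ for some }t\leq1\bigr)\leq2^{-j}.
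\end{equation}
Put $C_j:=(1+4\ell_je^{\ell_j})^{\bar p_j}$, and choose $p_{j+1}\geq\bar p_j$ with
\begin{equation}\label{eq:gap}
C_j\eps_{p_{j+1}}\leq1/j.
\end{equation}

Next, choose increasing integers $n_j$ so large that the following holds. As $k$ ranges over the indices of the $j$-th block with $\gamma_k>0$, the probabilities that
\begin{equation}\label{eq:osc}
2\sup_{|t-s|\leq2^{-n_j}}|b_k(D^k_t)-b_k(D^k_s)|+2^{1-n_j}\sup_{t\leq1}|b_k(D^k_t)|\leq\gamma_k
\end{equation}
fails have sum at most $2^{-j}$.

Call a dyadic interval of length $2^{-n_j}$ a $j$-cell. Choose disjoint, compact, nowhere dense sets $\Lambda_j\subset[0,1]$ such that $\Lambda_j$ has the same positive measure in every $j$-cell, and $|\Lambda_j|\leq2^{-\bar p_j-2j}$. This can be done inductively, since finitely many such sets leave a free interval in every cell. The functions $v_j:=|\Lambda_j|^{-1/2}\ind_{\Lambda_j}$ are orthonormal in $L^2[0,1]$.

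For $p_j\leq k\leq\bar p_j$, put $e_k:=v_j\cos\theta_k+v_{j+1}\sin\theta_k$, where the angles increase from $0$ to $\pi/2$ along the block, with $\theta_{k+1}-\theta_k\leq2^{k/2}\gamma_k$. For $\bar p_j\leq k\leq p_{j+1}$, put $e_k:=v_{j+1}$. Call $k$ \emph{active} if $e_{k+1}\neq e_k$, and in that case put
\[
a_k:=\|e_{k+1}-e_k\|_{L^2}\leq2^{k/2}\gamma_k,\qquad u_k:=(e_{k+1}-e_k)/a_k.
\]
If $k$ is active and lies in the $j$-th block, then $e_k^2$, $e_{k+1}^2$ and $u_k^2$ all have average $1$ on every $j$-cell.

\emph{Step 2: the signals.}
Work on a space carrying $W$ and an independent sequence of independent uniform variables. We construct real variables $Z_k$ and processes $W^k$, with $W^0=W$, and put $L_k:=(Z_l)_{l<k}$ and $L:=(Z_l)_{l\geq0}$. The construction preserves two properties: $W^k$ is a Brownian motion independent of $L_k$, and $L_k$ together with $W^k$ generates the filtration $(\F_t\vee\sigma(L_k))$.

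If $k$ is not active, let $Z_k:=0$ and $W^{k+1}:=W^k$. Otherwise put $\kappa(t):=\int_0^tu_k^2\ud s$, and write $\int_0^tu_k\ud W^k=\beta'_{\kappa(t)}$. Here $\beta'$ is a Brownian motion on $[0,1]$, independent of the pair $(L_k,\int\ind_{\{u_k=0\}}\ud W^k)$. Using $\beta'$ and a new uniform variable, construct $(D^k,\beta)$ so that $(D^k,\beta,\beta')$ has the joint law of Lemma \ref{lem:reflect}. Define
\[
Z_k:=D^k_0,\qquad U^k_t:=D^k_{\kappa(t)},\qquad W^{k+1}_t:=W^k_t-2\int_0^tu_k\,b_k(U^k)\ud s.
\]
Then $\int_0^tu_k\ud W^{k+1}=\beta_{\kappa(t)}$, while the integral of $\ind_{\{u_k=0\}}$ is unchanged. Hence $W^{k+1}$ is a Brownian motion independent of $L_{k+1}$. Moreover,
\begin{align}
U^k_t&=Z_k+\int_0^tu_k^2\,b_k(U^k)\ud s-\int_0^tu_k\ud W^k\label{eq:forward}\\
&=Z_k-\int_0^tu_k^2\,b_k(U^k)\ud s-\int_0^tu_k\ud W^{k+1}.\label{eq:backward}
\end{align}
Since $b_k$ is locally Lipschitz, each equation determines $U^k$ pathwise, without anticipation. So, given $Z_k$, each of $W^k$ and $W^{k+1}$ is adapted to the other. This completes the induction.

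We have $W=W^k+\int\alpha^k\ud s$, where $\alpha^k$ is the sum of $2u_lb_l(U^l)$ over active $l<k$. The relative entropy, with respect to Wiener measure, of a Brownian motion with an adapted drift $\alpha$ is at most $\frac12\EE\int\alpha^2\ud s$ (an inequality of F\"ollmer, see \cite[Proposition 1]{Leh13}). Applying this conditionally on $L_k$ shows that $L_k$ is $1$-regular, with
\[
I_1(L_k)\leq\frac12\Bigl(2\sum_{l<k}\delta_l^{-1}\Bigr)^2\leq2^k.
\]

\emph{Step 3: two Brownian motions.}
For active $k$ in the $j$-th block,
\[
\EE\int_0^1|u_kb_k(U^k)|\ud s\leq\delta_k^{-1}(|\Lambda_j|+|\Lambda_{j+1}|)^{1/2}.
\]
These bounds are summable in $k$. So $W^k$ converges uniformly to a process $\hW$, and $W-\hW$ is absolutely continuous with integrable variation.

Put $N^k:=\int e_k\ud W^k$. For active $k$, equation \eqref{eq:forward} gives
\begin{align*}
N^{k+1}_t-N^k_t&=a_k\int_0^tu_k\ud W^k-2\int_0^te_{k+1}u_k\,b_k(U^k)\ud s\\
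&=-a_k(U^k_t-U^k_0)-\int_0^tr_k\,b_k(U^k)\ud s,
\end{align*}
where $r_k:=u_k(e_k+e_{k+1})=(e_{k+1}^2-e_k^2)/a_k$. The first term is bounded by $\pi a_k\delta_k\leq4\pi\gamma_k$.

On each $j$-cell, $r_k$ has average zero and $|r_k|$ has average at most $2$. Also, $\kappa$ maps each $j$-cell onto itself. So the last integral is bounded by the left-hand side of \eqref{eq:osc}. By the Borel--Cantelli lemma, $(N^{k+1}-N^k)^*_1\leq14\gamma_k$ for all large $k$, almost surely. Hence $N^k$ converges uniformly to a continuous process $N$, and
\begin{equation}\label{eq:rate}
(N-N^k)^*_1\leq14\,\eps_k\qquad\text{for all large }k,\text{ a.s.}
\end{equation}

The increment of $(W^k,N^k)$ over $[s,t]$ is centered Gaussian and independent of $\F_s\vee\sigma(L_k)$. Its covariance matrix has entries $t-s$, $\int_s^te_k$ and $\int_s^te_k^2$. The last two converge to $0$ and $t-s$. Thus $(\hW,N)$ is a two-dimensional Brownian motion in $\GG^0$ and, by continuity, in $\GG$.

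If $\hW$ and $N$ were both integrals of one real local martingale, their orthogonality would make $\mathrm d[\hW]$ and $\mathrm d[N]$ mutually singular. Both equal $\mathrm dt$. This proves (ii) and (iii).

\emph{Step 4: $L$, $\hW$ and $N$ generate $\G_1$.}
Put $X^{i,k}:=\int v_i\ud W^k$. For $k\geq\bar p_i$ this process no longer depends on $k$, and it equals $\int v_i\ud\hW$. Also $X^{j+1,\bar p_j}=N^{p_{j+1}}$.

Fix $j$ and an active $k<\bar p_j$. We can recover $(X^{i,k})_{i\leq j+1}$ from $Z_k$ and $(X^{i,k+1})_{i\leq j+1}$. First solve \eqref{eq:backward}, whose last term is a combination of two of the $X^{i,k+1}$ with coefficients bounded by $1$. Then set
\[
X^{i,k}=X^{i,k+1}+2\int v_iu_k\,b_k(U^k)\ud s.
\]
If we replace $b_k$ by $b_{k,j}$, this procedure is defined for all continuous input paths. By Gronwall's lemma, it is Lipschitz in the uniform norm with constant $1+4\ell_je^{\ell_j}$, because $\int_0^1u_k^2=1$ and $\int_0^1|v_iu_k|\leq1$.

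Composing over $k<\bar p_j$ gives a measurable map $\Phi_j(L,\cdot)$ with Lipschitz constant $C_j$. By \eqref{eq:lip}, almost surely for all large $j$,
\[
(X^{i,0})_{i\leq j+1}=\Phi_j\Bigl(L,\int v_1\ud\hW,\dots,\int v_j\ud\hW,\,N^{p_{j+1}}\Bigr).
\]
By \eqref{eq:gap} and \eqref{eq:rate}, replacing $N^{p_{j+1}}$ by $N$ changes the right-hand side by at most $14/j$. Letting $j\to\infty$ shows that every $X^{i,0}$ is measurable with respect to the completion of $\sigma(L,\hW,N)$. With $\Lambda:=\bigcup_i\Lambda_i$, the same is then true of
\[
W=\sum_i|\Lambda_i|^{1/2}X^{i,0}+\int\ind_{\Lambda^c}\ud\hW.
\]

\emph{Step 5: proof of (i).}
Let $g$ be a step function, and let $f$ be a bounded Borel function vanishing on $\bigcup_{i>j}\Lambda_i$ for some $j$. Put $\xi:=\exp(i\int_0^1f\ud\hW+i\int_0^1g\ud N)$. Then
\[
\EE[\xi|\G^0_t]=\exp\Bigl(i\int_0^tf\ud\hW+i\int_0^tg\ud N-\frac12\int_t^1(f^2+g^2)\ud s\Bigr).
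\]
Define $Y^k_t$ by replacing $(\hW,N)$ with $(W^k,N^k)$. For $k\geq\bar p_j$ the first integral is unchanged. By \eqref{eq:rate}, the second changes by $O(\eps_k)$, uniformly in $t$. So the real and imaginary parts of $\xi$ satisfy \eqref{eq:error}.

Such pairs $(f,g)$ are dense in $L^2([0,1];\R^2)$. By Step 4, the products of these real and imaginary parts with the variables $\ind_B(L)$ are total in $L^1(\G_1)$.
\end{proof}

\end{document}
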